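\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Pp{{\mathbb P}}
\def\Qq{{\mathbb Q}}
\def\Ee{{\mathbb E}}
\def\I{{\bf 1}}
\allowdisplaybreaks

\title{The Optimal Moment Condition for Balanced Random Walks with Unbounded Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a random walk with zero local drift and unbounded jumps in a stationary ergodic environment on $\Z^d$, and let $A$ be the second moment of its jump rates at the origin. In the uniformly elliptic case, we prove the quenched invariance principle and the law of the iterated logarithm when $\Ee A^d<\infty$. Degenerate rates are allowed under an explicit joint moment condition. The result is optimal: for every increasing function $\varphi(s)=o(s^d)$, the central limit theorem can fail although $\Ee\varphi(A)<\infty$. We also determine how fast the walk can escape when only $\Ee A^p<\infty$ is assumed. For $d/2<p<d$ the optimal exponent is $p/(2p-d)$, which is larger than one, and for $p<d/2$ the walk can explode.
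\end{abstract}

\section{Introduction and Main Results}
This paper deals with the long time behavior of random walks in balanced random environments on $\Z^d$. We ask which integrability of the long jumps forces such a walk to behave like a Brownian motion.

Lawler \cite{La82} proved the quenched invariance principle for nearest neighbor walks in uniformly elliptic, stationary and ergodic balanced environments. The counterpart for diffusions is due to Papanicolaou and Varadhan \cite{PV82}. Guo and Zeitouni \cite{GZ12} replaced uniform ellipticity by a moment condition, and Berger and Deuschel \cite{BD14} removed it for i.i.d.\ environments. Deuschel, Guo and Ram\'irez \cite{DGR18} treated ergodic environments, possibly time dependent, with jumps in a fixed finite set. Long range balanced walks were studied by Chen, Chen, Kumagai and Wang \cite{CCKW21}, for independent rates of order $|y|^{-d-\alpha}$ with $\alpha\le2$, so that the second moment is infinite. They left open the case of finite second moment, in which a Brownian limit is expected; see \cite[Remark 1.4 (iii)]{CCKW21}.

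Our aim is to settle the case of finite second moment for stationary ergodic environments. An environment is a family $\omega=(\omega_x(y))_{x,y\in\Z^d}$ of non-negative numbers with $\omega_x(0)=0$. Let $\Omega$ be the set of environments with the product $\sigma$-field, and put $(\theta_z\omega)_x=\omega_{x+z}$. We write $X=(X_t)_{t\ge0}$ for the minimal Markov chain with generator
$$L_\omega f(x)=\sum_{y}\omega_x(y)\big(f(x+y)-f(x)\big).$$
Its law from $x$ is $P^x_\omega$, and $P_\omega=P^0_\omega$. Set
$$A_x=\sum_y|y|^2\omega_x(y),\qquad
D_x=\sum_{y_1,\dots,y_d}|\det(y_1,\dots,y_d)|\prod_{j=1}^d\omega_x(y_j),$$
and let $A=A_0$, $D=D_0$. The law $\Pp$ of the environment is always subject to the following

\begin{assum}\label{assum}\rm\
\begin{itemize}
\item[(i)] $\Pp$ is stationary and ergodic under $(\theta_z)_{z\in\Z^d}$;
\item[(ii)] almost surely, $A<\infty$ and $\sum_y y\,\omega_0(y)=0$;
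\item[(iii)] almost surely, every site can be reached from every other one by finitely many jumps of positive rate.
\end{itemize}
\end{assum}

\noindent We call $\Pp$ \emph{uniformly elliptic} if there is $\kappa>0$ such that $\omega_0(\pm e_i)\ge\kappa$ almost surely for $1\le i\le d$. This implies (iii) and $D\ge\kappa^d$. Rates are called \emph{symmetric} if $\omega_x(y)=\omega_x(-y)$ for all $x,y$.

Our first result reads as follows.

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{e:moment}
\Ee\left[\frac{(1+A)^d}{D}\right]<\infty .
\end{equation}
Then there is a deterministic positive definite matrix $\Sigma$ such that for $\Pp$-a.e.\ $\omega$ the walk is conservative, and the next two statements hold under $P_\omega$.
\begin{itemize}
\item[$(1)$] $(n^{-1/2}X_{nt})_{t\ge0}$ converges in law, in the Skorohod topology, to the Brownian motion with covariance matrix $\Sigma$.
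\item[$(2)$] With $\lambda$ the largest eigenvalue of $\Sigma$,
$$\limsup_{t\to\infty}\frac{|X_t|}{\sqrt{2t\log\log t}}=\sqrt{\lambda}\quad\text{a.s.}$$
\end{itemize}
In particular, this is the case if $\Pp$ is uniformly elliptic and $\Ee A^d<\infty$.
\end{thm}

For random conductances, $\Ee A<\infty$ already gives an annealed invariance principle \cite{DFGW89}. One might therefore expect that the exponent $d$ can be lowered. In fact the function $s^d$ cannot be replaced by any function of smaller order.

\begin{thm}\label{sharp}
Let $\varphi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\varphi(s)/s^d\to0$ as $s\to\infty$. Then there exist a uniformly elliptic law $\Pp$ satisfying Assumption {\rm\ref{assum}}, with symmetric rates and bounded total jump rate, and deterministic times $t_k\to\infty$, such that $\Ee\varphi(A)<\infty$ and, for $\Pp$-a.e.\ $\omega$,
$$P_\omega\Big(\lim_{k\to\infty}|X_{t_k}|/\sqrt{t_k}=\infty\Big)=1 .$$
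\end{thm}

The last result shows how much is lost below the threshold.

\begin{thm}\label{rate}
Let $0<p<d$, and let ${\cal C}_p$ be the class of uniformly elliptic laws which satisfy Assumption {\rm\ref{assum}} and $\Ee A^p<\infty$. All statements below hold $P_\omega$-a.s.\ for $\Pp$-a.e.\ $\omega$.
\begin{itemize}
\item[$(1)$] Let $p>d/2$. For every $\Pp\in{\cal C}_p$ the walk is conservative, and
\begin{equation}\label{e:upper}
|X_t|\le (t\log^2t)^{p/(2p-d)}\quad\text{for all large }t .
\end{equation}
For some $\Pp\in{\cal C}_p$,
$$\limsup_{t\to\infty}\frac{\log|X_t|}{\log t}=\frac{p}{2p-d}.$$
\item[$(2)$] Let $p=d/2$. For every $\Pp\in{\cal C}_p$ the walk is conservative. For some $\Pp\in{\cal C}_p$ the upper limit above is infinite.
\item[$(3)$] Let $p<d/2$. For some $\Pp\in{\cal C}_p$ the walk explodes.
\end{itemize}
The examples have symmetric rates. In $(1)$ and $(2)$ their total jump rate is bounded.
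\end{thm}

Thus the largest possible escape exponent is discontinuous in $p$. It equals $1/2$ for $p\ge d$, while for each $p<d$ the walk can be faster than ballistic.

\begin{rem}\rm
(i) The rates in \cite{CCKW21} have the form $\omega_x(y)=\kappa(x,y)|y|^{-d-\alpha}$ with $\kappa(x,y)=\kappa(x,-y)$. Let $\alpha>2$ and let $\kappa$ be stationary and ergodic in $x$. If the $\kappa(0,e_i)$ are bounded away from zero and $\sup_y\Ee\,\kappa(0,y)^d<\infty$, then $\Ee A^d<\infty$ by Minkowski's inequality, and Theorem \ref{main} applies. No independence is needed. Non-stationary environments, which are also allowed in \cite{CCKW21}, are not considered here.

(ii) For bounded nearest neighbor rates, \eqref{e:moment} means $\Ee\prod_i\omega_0(e_i)^{-1}<\infty$. This is the condition of \cite{DGR18}, and the endpoint of that in \cite{GZ12}.

(iii) If $\sum_y\omega_x(y)\le1$, then $X$ is a discrete time walk, possibly with holding, run by a Poisson clock of rate one. Hence Theorem \ref{main} holds in discrete time too.
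\end{rem}

Two points distinguish our arguments from those for bounded jumps.
\begin{itemize}
\item[(1)] The usual proof bounds the invariant density of a periodized environment by the discrete Aleksandrov--Bakelman--Pucci inequality \cite{KT90}. That inequality uses supporting planes in a bounded domain, which do not control jumps that leave the domain far behind. We use paraboloids which touch on the whole lattice. Then all jumps from $x$ together cost a multiple of $A_x$, and the integrability in \eqref{e:moment} shows that the contact points have positive density. This gives no $L^q$ bound, but it suffices to construct an invariant measure.
\item[(2)] In the counterexamples the long jumps have two roles. They steer the walk to a sparse set at a small cost in variance, and on that set they produce a large variance. Both effects are controlled by explicit Lyapunov functions.
\end{itemize}

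Sliding paraboloids are a standard tool for differential equations; see Cabr\'e \cite{Ca97} and Savin \cite{Sa07}. Armstrong and Smart \cite{AS14} used contact sets to homogenize degenerate equations under a critical $d$-th moment of the inverse ellipticity. Maximum principles with long jumps, obtained by stopping a local process, appear in \cite{GZ12,BD14,HM26}. The use of finitely additive limits to find invariant measures is classical in ergodic theory; see \cite{Ne67}.

Section \ref{s:known} collects the results that we quote. In Section \ref{s:inv} we construct the invariant measure for the environment seen from the walk. Theorems \ref{main}, \ref{sharp} and \ref{rate} are proved in Sections \ref{s:main}, \ref{s:sharp} and \ref{s:rate}, respectively.

We write $|B|$ for the Lebesgue measure of $B\subset\R^d$, and $\delta_y$ for the unit mass at $y$.

\section{Known results}\label{s:known}
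The first result is the Yosida--Hewitt decomposition.

\begin{thm}[{\cite[Section 1]{YH52}}]\label{t:yh}
Let $\Lambda$ be a positive linear functional on $L^\infty(\Pp)$, regarded as a finitely additive measure. There is a largest countably additive measure $\mu$ with $0\le\mu\le\Lambda$. For every $\eta>0$ there is a measurable set $F$ such that $\Pp(F^c)\le\eta$ and $\Lambda(F)=\mu(F)$.
\end{thm}

We also need two limit theorems for martingales.

\begin{thm}[{\cite{He82,St70}}]\label{t:mart}
Let $(Y_n,{\cal F}_n)_{n\ge0}$ be a square integrable martingale in $\R^d$ with $Y_0=0$, and set $\Delta_k=Y_{k+1}-Y_k$.
\begin{itemize}
\item[$(1)$] Suppose that for a deterministic matrix $\Gamma$ and every $\varepsilon>0$, in probability,
$$\frac1n\sum_{k<n}E[\Delta_k\Delta_k^T|{\cal F}_k]\to\Gamma,\qquad
\frac1n\sum_{k<n}E\big[|\Delta_k|^2\I_{\{|\Delta_k|>\varepsilon\sqrt n\}}\big|{\cal F}_k\big]\to0 .$$
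Then $(n^{-1/2}Y_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to the Brownian motion with covariance matrix $\Gamma$.
\item[$(2)$] If $(\Delta_k)$ is stationary and ergodic with covariance matrix $\Gamma$, then for each $e\in\R^d$,
$$\limsup_{n\to\infty}\frac{e\cdot Y_n}{\sqrt{2n\log\log n}}=\sqrt{e\cdot\Gamma e}\quad\text{a.s.}$$
\end{itemize}
\end{thm}

Finally, the absence of drift gives
\begin{equation}\label{e:quad}
L_\omega\big(|\cdot-z|^2\big)(x)=A_x,\qquad x\in\Z^d,\ z\in\R^d .
\end{equation}

\section{The invariant measure}\label{s:inv}
Throughout this section we write $W_x=(1+A_x)^d/D_x$ and $W=W_0$.

\subsection{A measure estimate for supersolutions}
In this subsection $\omega$ is a fixed environment such that $A_x<\infty$, $D_x>0$ and $\sum_yy\,\omega_x(y)=0$ for all $x$.

\begin{lem}\label{l:vol}
The set $C_x=\{q\in\R^d:\sum_y\omega_x(y)|q\cdot y|\le1\}$ satisfies $|C_x|\le 2^dd!/D_x$.
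\end{lem}

\begin{proof}
Since $A_x<\infty$ and the support of $\omega_x$ spans $\R^d$, the set $C_x$ is the unit ball of a norm. Choose $q_1,\dots,q_d\in C_x$ which maximize $V=|\det(q_1,\dots,q_d)|$. By Cramer's rule, each point of $C_x$ is of the form $\sum_is_iq_i$ with $|s_i|\le1$. Hence $|C_x|\le2^dV$. On the other hand, expanding the determinant over permutations $\sigma$,
\begin{align*}
VD_x&=\sum_{y_1,\dots,y_d}\big|\det(q_i\cdot y_j)_{i,j}\big|\prod_j\omega_x(y_j)\\
&\le\sum_\sigma\prod_j\Big(\sum_y\omega_x(y)|q_{\sigma(j)}\cdot y|\Big)\le d!.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{p:abp}
There is $c_1>0$, depending only on $d$, with the following property. Let $\beta>0$, $r=(2\beta)^{-1/2}$ and $G\subset\Z^d$. Suppose that $u:\Z^d\to[0,1]$ satisfies $u(0)<1/4$ and
\begin{equation}\label{e:super}
L_\omega u(x)\le\beta(1+A_x)\big(u(x)-\I_G(x)\big),\qquad x\in\Z^d .
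\end{equation}
Then
$$\sum_{|x|\le3r,\ x\notin G}W_x\ge c_1r^d .$$
\end{prop}

\begin{proof}
For $z\in\R^d$ with $|z|\le r$, put
$$w_z(x)=u(x)+\frac\beta2|x-z|^2 .$$
This function attains its minimum over $\Z^d$. Let $Z_x$ be the set of those $z$ for which $x$ is a minimizer. The sets $Z_x$ are closed, and they cover the ball $\{|z|\le r\}$.

Let $z\in Z_x$. Then $w_z(x)\le w_z(0)<1/2$. Therefore $u(x)<1/2$ and $|x-z|<\sqrt2\,r$, so that $|x|\le3r$. Since $x$ is a global minimizer, \eqref{e:quad} and \eqref{e:super} yield
\begin{equation}\label{e:contact}
\begin{split}
0\le L_\omega w_z(x)&\le\beta(1+A_x)\Big(u(x)+\frac12-\I_G(x)\Big)\\
&<\beta(1+A_x)\big(1-\I_G(x)\big).
\end{split}
\end{equation}
In particular, $x\notin G$.

Next let $z,z'\in Z_x$. For every $y\in\Z^d$, the numbers $w_z(x+y)-w_z(x)$ and $w_{z'}(x+y)-w_{z'}(x)$ are non-negative, and their difference is $\beta(z'-z)\cdot y$. Their sum is thus at least $\beta|(z'-z)\cdot y|$. Summing against $\omega_x(y)$ and using \eqref{e:contact}, we get
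$$\beta\sum_y\omega_x(y)|(z'-z)\cdot y|\le L_\omega w_z(x)+L_\omega w_{z'}(x)\le2\beta(1+A_x).$$
So $Z_x\subset z+2(1+A_x)C_x$, and $|Z_x|\le4^dd!\,W_x$ by Lemma \ref{l:vol}. The assertion follows by summing over the sites $x$ with $Z_x\ne\emptyset$.
\end{proof}

\subsection{Existence and ergodicity}
Let $Y=(Y_n)_{n\ge0}$ be the discrete time chain which jumps from $x$ to $x+y$, $y\ne0$, with probability $\omega_x(y)/(1+A_x)$, and otherwise stays at $x$. It is well defined because $\sum_y\omega_x(y)\le A_x$. The chain $\bar\omega_n=\theta_{Y_n}\omega$ has the transition operator
$$Kg(\omega)=g(\omega)+\frac1{1+A(\omega)}\sum_y\omega_0(y)\big(g(\theta_y\omega)-g(\omega)\big).$$
By stationarity, $K$ acts on $L^\infty(\Pp)$.

\begin{prop}\label{p:inv}
Under \eqref{e:moment}, there is a probability measure $\Qq$, equivalent to $\Pp$, which is invariant and ergodic for $K$.
\end{prop}

\begin{proof}
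(1) For $0<\beta\le1/2$ define the Markov operator $R_\beta=\beta\sum_{n\ge0}(1+\beta)^{-n-1}K^n$. For bounded $g$,
\begin{equation}\label{e:res}
(K-I)R_\beta g=R_\beta(K-I)g=\beta(R_\beta g-g).
\end{equation}
Let $F\subset\Omega$ be measurable. By \eqref{e:res}, for a.e.\ $\omega$ the function $u(x)=R_\beta\I_F(\theta_x\omega)$ satisfies \eqref{e:super} with $G=\{x:\theta_x\omega\in F\}$. As $r=(2\beta)^{-1/2}\ge1$, there are at most $(7r)^d$ sites with $|x|\le3r$. Proposition \ref{p:abp}, Markov's inequality and stationarity give
$$\Pp(R_\beta\I_F<1/4)\le 7^dc_1^{-1}\,\Ee[W\I_{F^c}].$$
Since $W$ is integrable, there is $\eta>0$ such that the right hand side is at most $1/2$ whenever $\Pp(F^c)\le\eta$. Consequently,
\begin{equation}\label{e:eighth}
\Ee[R_\beta\I_F]\ge\frac18\qquad\text{if }\Pp(F^c)\le\eta\text{ and }0<\beta\le\frac12 .
\end{equation}

(2) For $g\in L^\infty(\Pp)$, let $\Lambda(g)$ be the limit of $\Ee[R_{1/n}g]$ along a fixed free ultrafilter. Then $\Lambda$ is a positive linear functional with $\Lambda(1)=1$, and $\Lambda(Kg)=\Lambda(g)$ by \eqref{e:res}. Take $\mu$ and $F$ as in Theorem \ref{t:yh}, with $\eta$ from (1). We have $\mu\ll\Pp$ because $\mu\le\Lambda$, and $\mu(\Omega)\ge\Lambda(F)\ge1/8$ by \eqref{e:eighth}.

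The measure $\mu K$ is countably additive, and for every measurable $B$,
$$\mu K(B)=\mu(K\I_B)\le\Lambda(K\I_B)=\Lambda(B).$$
By maximality, $\mu K\le\mu$. The two measures have the same total mass, so they coincide. Thus $\Qq=\mu/\mu(\Omega)$ is invariant.

(3) The rest is Kozlov's argument \cite{Ko85}. Suppose that $K\I_S=1$ holds $\Pp$-a.e.\ on a set $S$. Then for a.e.\ $\omega$ and all $x,y$, the conditions $\theta_x\omega\in S$ and $\omega_x(y)>0$ imply $\theta_{x+y}\omega\in S$. By Assumption \ref{assum} (iii), $\I_S(\theta_x\omega)$ does not depend on $x$. Hence $\Pp(S)\in\{0,1\}$.

The set $S=\{d\Qq/d\Pp>0\}$ has this property, since $\Qq(K\I_{S^c})=\Qq(S^c)=0$. So $\Qq$ is equivalent to $\Pp$. The same observation now shows that every $K$-invariant set is $\Qq$-trivial, which is ergodicity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

\begin{proof}[Proof of Theorem $\ref{main}$]
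Start $Y$ at the origin, and let $(\xi_k)$ be independent exponential variables of mean one, independent of $\omega$ and $Y$. When $\omega$ has law $\Qq$, the sequence $(\bar\omega_k,Y_{k+1}-Y_k,\xi_k)_{k\ge0}$ is stationary and ergodic by Proposition \ref{p:inv}. Since $\Qq$ and $\Pp$ are equivalent, every almost sure statement about this sequence holds almost surely in $\Pp$-a.e.\ fixed environment.

For fixed $\omega$, $Y$ is a martingale. The conditional covariance of $Y_{k+1}-Y_k$ is $a(\bar\omega_k)$, where
$$a(\omega)=\frac1{1+A}\sum_yyy^T\omega_0(y)$$
has trace at most one. The matrix $\Gamma=\int a\,d\Qq$ is positive definite because $D>0$. Put
$$h_M(\omega)=\frac1{1+A}\sum_{|y|>M}|y|^2\omega_0(y).$$
By the ergodic theorem, almost surely,
$$\frac1n\sum_{k<n}a(\bar\omega_k)\to\Gamma,\qquad
\frac1n\sum_{k<n}h_M(\bar\omega_k)\to\int h_M\,d\Qq\quad\text{for all }M\in{\mathbb N}.$$
The last integral tends to zero as $M\to\infty$. Hence Theorem \ref{t:mart} (1) applies to $Y$ in $\Pp$-a.e.\ environment.

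Apply Theorem \ref{t:mart} (2) to a countable dense set of unit vectors. For each $\varepsilon>0$ this set has a finite subset $E$ such that $|x|\le(1+\varepsilon)\max_{e\in E}e\cdot x$ for all $x$. It follows that $\limsup_n|Y_n|/\sqrt{2n\log\log n}$ is a.s.\ the square root of the largest eigenvalue of $\Gamma$.

Finally set
$$T_n=\sum_{k<n}\frac{\xi_k}{1+A(\bar\omega_k)},\qquad N_t=\sup\{n:T_n\le t\}.$$
Almost surely $T_n/n\to m:=\int(1+A)^{-1}d\Qq\in(0,1)$, so $N_t<\infty$ for all $t$ and $N_t/t\to1/m$. The process $(Y_{N_t})_{t\ge0}$ is a Markov chain with generator $L_\omega$. Therefore $X$ is conservative and has the law of this process. Since $N_{nt}/n\to t/m$ locally uniformly in $t$, and $N$ takes every non-negative integer value, both limit theorems pass from $Y$ to $X$ with $\Sigma=\Gamma/m$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s:sharp}
Let $\Z_2$ be the group of $2$-adic integers, and let $U$ have the Haar distribution on $\Z_2^d$. As $\Z^d$ is dense in $\Z_2^d$, it acts ergodically by translations. So the environment is stationary and ergodic whenever $\omega_x$ is a fixed measurable function of $x+U$. All our examples are of this kind. We call a function on $\Z^d$ \emph{dyadic} if it is $R\Z^d$-periodic for some power $R$ of two. Such a function extends continuously to $\Z_2^d$.

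Let $\psi$ be the least concave majorant on $[0,\infty)$ of
$$s\mapsto (s\wedge\sqrt s)+\varphi(s)^{1/d}\I_{\{s\ge1\}}.$$
This function is at most $c_0s$ for some $c_0$, and at most $\eta s+C_\eta$ for every $\eta>0$. Hence $\psi$ is non-decreasing, subadditive and unbounded, and
\begin{equation}\label{e:psi}
\psi(s)\le c_0s,\qquad\lim_{s\to\infty}\frac{\psi(s)}s=0,\qquad\varphi\le\psi^d\ \text{ on }[1,\infty).
\end{equation}
For a family of rates $\nu$ we write $A^\nu_x=\sum_y|y|^2\nu_x(y)$.

The key step is that a small perturbation can make the effective variance as large as we like.

\begin{prop}\label{p:step}
Let $\omega$ be a deterministic dyadic symmetric environment with bounded jump lengths and $\omega_x(\pm e_i)\ge1$ for all $x,i$. For all $\varepsilon\in(0,1)$ and $N\ge1$, there are dyadic symmetric rates $\nu$ with bounded jump lengths such that
\begin{itemize}
\item[{\rm(i)}] $\sum_y\nu_x(y)\le\varepsilon$ for all $x$;
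\item[{\rm(ii)}] $\Ee\,\psi(A^\nu_U)^d\le\varepsilon^d$;
\item[{\rm(iii)}] $\sum_x\pi(x)\sum_y(y\cdot e_1)^2\nu_x(y)\ge N$, where $\pi$ is the invariant probability of the walk with rates $\omega+\nu$ on a period torus.
\end{itemize}
\end{prop}

We first deduce the theorem, and then prove the proposition.

\begin{proof}[Proof of Theorem $\ref{sharp}$]
Let $\omega^0_x=\sum_i(\delta_{e_i}+\delta_{-e_i})$ and $\varepsilon_1=1/2$. Given $\omega^{k-1}$ and $\varepsilon_k$, take $\nu^k$ from Proposition \ref{p:step} with $\varepsilon=\varepsilon_k$ and $N=16^k$, and put $\omega^k=\omega^{k-1}+\nu^k$.

Under $P^x_{\omega^k}$, the variable $e_1\cdot(X_t-x)/\sqrt t$ converges to a centered normal law of variance $\sum_z\pi(z)\sum_y(y\cdot e_1)^2\omega^k_z(y)\ge16^k$. This follows from the martingale central limit theorem and the ergodic theorem for finite chains. The limit law gives mass less than $2^{-k}$ to $[-2^k,2^k]$. By periodicity, we can therefore choose $t_k\ge k$ with
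\begin{equation}\label{e:tk}
P^x_{\omega^k}\big(|X_{t_k}-x|\le2^k\sqrt{t_k}\big)\le2^{-k}\quad\text{for all }x\in\Z^d.
\end{equation}
Set $\varepsilon_{k+1}=(\varepsilon_k/2)\wedge(2^{-k-1}/t_k)$ and continue.

Now define
$$\omega_x=\omega^0_x+\sum_{k\ge1}\nu^k_{x+U}.$$
These rates are symmetric and uniformly elliptic, with total rate at most $2d+1$. By subadditivity and (ii),
$$\|\psi(A)\|_{L^d(\Pp)}\le\psi(2d)+\sum_k\varepsilon_k<\infty .$$
Thus $A<\infty$ a.s., and Assumption \ref{assum} holds. Since $A\ge1$, \eqref{e:psi} gives $\Ee\varphi(A)<\infty$.

By (i), the jumps of all $\nu^j$ with $j>k$ have total rate at most $2\varepsilon_{k+1}$ at every site. The probability that one of them occurs before $t_k$ is at most $2\varepsilon_{k+1}t_k\le2^{-k}$. Until then, the walk can be coupled with the walk in a translate of $\omega^k$. Hence \eqref{e:tk} implies
$$P_\omega\big(|X_{t_k}|\le2^k\sqrt{t_k}\big)\le2^{1-k}.$$
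The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:step}$]
Let $\delta\in(0,1)$ be small, and let $R$ be a large power of two which is a period of $\omega$. They will be chosen in this order. Put
$$b=\max_xA^\omega_x\ge2,\qquad\rho_0=\frac{2b}\varepsilon,\qquad H=\frac{7bN}{\delta^2},\qquad\ell=\delta R,$$
and assume that $\ell>\rho_0$. Let $\bar x$ be the representative of $x$ modulo $R\Z^d$ in $[-R/2,R/2)^d$. Then $\rho=\rho(x)=|\bar x|$ is the distance from $x$ to $R\Z^d$. With
$$h(x)=1+\frac\ell6\Big(\frac\rho\ell\wedge1\Big)^{3/2},$$
we define
$$\nu_x=\begin{cases}
\dfrac HR\,(\delta_{Re_1}+\delta_{-Re_1}),&\rho<\rho_0,\\[2mm]
\dfrac b{\rho\,h(x)}\,(\delta_{\bar x}+\delta_{-\bar x}),&\rho_0\le\rho<\ell,\\[3mm]
\dfrac\delta{R^2}\,(\delta_{\bar x}+\delta_{-\bar x}),&\rho\ge\ell .
\end{cases}$$

(1) We first check (i) and (ii). The mass of $\nu_x$ is at most $2b/\rho_0=\varepsilon$ in the second region, and it tends to zero as $R\to\infty$ in the other two. So (i) holds for large $R$. In the three regions we have, respectively,
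$$A^\nu_x=2HR,\qquad A^\nu_x\le12b\,(\ell/\rho)^{1/2},\qquad A^\nu_x\le d\delta/2 .$$
Note that $\sum_{0<|x|<\ell}(\ell/|x|)^{d/2}\le C\ell^d$. By \eqref{e:psi},
$$\Ee\,\psi(A^\nu_U)^d=\frac1{R^d}\sum_{x\bmod R}\psi(A^\nu_x)^d
\le(2\rho_0+1)^d\Big(\frac{\psi(2HR)}R\Big)^d+C'(b\delta)^d,$$
where $C'$ depends only on $d$ and $c_0$. Fix $\delta$ so that the second term is at most $\varepsilon^d/2$. This fixes $H$, and the first term tends to zero as $R\to\infty$. So (ii) holds for large $R$.

(2) We next construct a Lyapunov function. Let $f(s)=s-\frac23s^{3/2}$ for $0\le s\le1$, and $f(s)=1/3$ for $s\ge1$. This function is concave, non-decreasing and $1$-Lipschitz. Moreover,
\begin{equation}\label{e:f}
2f(s)-f(2s)\ge\tfrac16(s\wedge1)^{3/2},\qquad s\ge0.
\end{equation}
Indeed, the left hand side equals $\frac43(\sqrt2-1)s^{3/2}$ for $s\le1/2$, and it is at least $2f(1/2)-1/3>1/6$ for $s\ge1/2$. Define the $R\Z^d$-periodic function
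$$\Phi(x)=\I_{\{\rho(x)>0\}}+\ell f(\rho(x)/\ell).$$

If $\rho=\rho(x)>0$, then for every $y$,
$$\frac{\rho(x+y)+\rho(x-y)}2\le\frac{|\bar x+y|+|\bar x-y|}2\le\sqrt{\rho^2+|y|^2}\le\rho+\frac{|y|^2}{2\rho}.$$
The symmetry of $\omega$ and the properties of $f$ then give $L_\omega\Phi(x)\le b/(2\rho)$. If $\rho\ge\ell$, then $\Phi$ is maximal at $x$, so $L_\omega\Phi(x)\le0$. If $\rho=0$, then $\Phi(x+y)\le1+|y|\le2|y|^2$ for $y\ne0$. In particular $L_\omega\Phi\le2b$ everywhere.

As for $\nu$, we have $L_\nu\Phi=0$ on $\{\rho<\rho_0\}$ by periodicity. Elsewhere we use $\rho(x-\bar x)=0$, $\rho(x+\bar x)\le2\rho$ and \eqref{e:f} to obtain
$$\Phi(x+\bar x)+\Phi(x-\bar x)-2\Phi(x)\le-h(x).$$
Thus $L_\nu\Phi\le-b/\rho$ in the second region, and $L_\nu\Phi\le-\delta^2/(6R)$ in the third. In the second region $b/(2\rho)\ge1/\ell\ge\delta^2/(6R)$. Altogether,
\begin{equation}\label{e:lyap}
L_{\omega+\nu}\Phi\le2b\,\I_{\{\rho<\rho_0\}}-\frac{\delta^2}{6R}\,\I_{\{\rho\ge\rho_0\}} .
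\end{equation}

(3) The left hand side of \eqref{e:lyap} has mean zero under $\pi$. Therefore
$$\pi(\rho<\rho_0)\ge\frac{\delta^2}{12bR+\delta^2}\ge\frac{\delta^2}{13bR}.$$
On $\{\rho<\rho_0\}$ we have $\sum_y(y\cdot e_1)^2\nu_x(y)=2HR$. The sum in (iii) is thus at least $2H\delta^2/(13b)\ge N$.
\end{proof}

\section{Proof of Theorem \ref{rate}}\label{s:rate}

\begin{proof}[Proof of Theorem $\ref{rate}$]
Set $\gamma=2-d/p$. Then $\gamma<1$, and the three cases of the theorem correspond to $\gamma>0$, $\gamma=0$ and $\gamma<0$.

(1) We start with the assertions for all $\Pp\in{\cal C}_p$. Since $\Ee A^p<\infty$, we have $\sum_x\Pp(A_x^p>(1+|x|)^d)<\infty$. Hence for a.e.\ $\omega$ there is $C=C(\omega)$ such that
$$A_x\le C(1+|x|)^{2-\gamma},\qquad x\in\Z^d .$$
Let $\tau_R=\inf\{t:|X_t|>R\}$ for $R\ge1$. If $\gamma\ge0$, then $L_\omega(1+|\cdot|^2)\le2C(1+|\cdot|^2)$ by \eqref{e:quad}. Dynkin's formula and Gronwall's inequality give $P_\omega(\tau_R\le t)\le e^{2Ct}/R^2$, so the walk is conservative. If $\gamma>0$, then
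$$R^2P_\omega(\tau_R\le t)\le E_\omega|X_{t\wedge\tau_R}|^2=E_\omega\int_0^{t\wedge\tau_R}A_{X_s}\,ds\le4CtR^{2-\gamma}.$$
With $R_n=(2^nn^{3/2})^{1/\gamma}$, it follows that $\sum_nP_\omega(\tau_{R_n}\le2^{n+1})<\infty$. Almost surely, $|X_t|\le R_n$ for $t\in[2^n,2^{n+1}]$ and all large $n$. As $1/\gamma=p/(2p-d)$, this proves \eqref{e:upper}.

(2) We now define the examples. With $U$ as in Section \ref{s:sharp}, let
$$I_{k,i}=\{n\in\Z:n+U_i\in2^k\Z_2\},\qquad I_k=I_{k,1}\times\dots\times I_{k,d}.$$
Each $I_k$ is a uniformly distributed coset of $2^k\Z^d$. These sets decrease, and almost surely their intersection is empty. For $x\in\Z^d$, let $l=l(x)$ be determined by $x\in I_l\setminus I_{l+1}$, and let $i(x)$ be the least $i$ with $x_i\notin I_{l+1,i}$. Put
$$g_j=2^{\gamma j}(j+1)^{2/p},\qquad S=\sum_{j\ge0}2^{-j}g_j,\qquad M=dS+1 .$$
Here $S<\infty$ because $\gamma<1$; this is where $p<d$ is used. Define
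$$\omega_x=\sum_{i=1}^d(\delta_{e_i}+\delta_{-e_i})+\frac M{g_{l(x)}}\big(\delta_{v(x)}+\delta_{-v(x)}\big),\qquad v(x)=2^{l(x)}e_{i(x)} .$$
Then $A=2d+2M4^{l(0)}/g_{l(0)}$ and $\Pp(l(0)=l)\le2^{-ld}$. Since $(2-\gamma)p=d$,
$$\sum_{l\ge0}2^{-ld}(4^l/g_l)^p=\sum_{l\ge0}(l+1)^{-2}<\infty .$$
So the law of $\omega$ belongs to ${\cal C}_p$. For $\gamma\ge0$ the total rate is at most $2d+2M$.

(3) Let $\sigma_k$ be the hitting time of $I_k$, and let $G_k=\sum_{j<k}g_j$. We claim that
\begin{equation}\label{e:hit}
E_\omega\sigma_k\le dG_k/2 .
\end{equation}
To see this, set
$$f_j(x)=\sum_{i=1}^d{\rm dist}(x_i,I_{j+1,i}),\qquad\Phi_k=\sum_{j<k}2^{-j}g_jf_j .$$
We have $0\le\Phi_k\le dG_k$. A nearest neighbor step changes $\Phi_k$ by at most $S$, so the first sum in the definition of $\omega_x$ contributes at most $2dS$ to $L_\omega\Phi_k(x)$.

Let $x\notin I_k$, and write $l=l(x)<k$, $i=i(x)$ and $v=v(x)$. The integers $x_i\pm2^l$ are consecutive points of $I_{l+1,i}$. Consider the second difference $f_j(x+v)+f_j(x-v)-2f_j(x)$.
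\begin{itemize}
\item For $j<l$ it vanishes, since $v$ is a period of $f_j$.
\item For $j=l$ it equals $-2^{l+1}$.
\item For $j>l$ it vanishes, since ${\rm dist}(\cdot,I_{j+1,i})$ is affine between consecutive points of $I_{j,i}$, and $I_{j,i}\subset I_{l+1,i}$.
\end{itemize}
Therefore
$$L_\omega\Phi_k(x)\le2dS-\frac M{g_l}\,2^{-l}g_l\,2^{l+1}=-2,\qquad x\notin I_k .$$
The rates are bounded outside $I_k$, so Dynkin's formula yields \eqref{e:hit}.

(4) Since $I_{k,1}$ is a uniformly distributed coset of $2^k\Z$,
$$\Pp\big({\rm dist}(0,I_k)<2^k/k^2\big)\le2k^{-2}+2^{-k}.$$
Combining this with \eqref{e:hit}, Markov's inequality and the Borel--Cantelli lemma, we find that almost surely
\begin{equation}\label{e:far}
|X_{\sigma_k}|\ge2^k/k^2\quad\text{and}\quad\sigma_k\le k^2G_k\qquad\text{for all large }k .
\end{equation}

If $\gamma\ge0$, the walk is conservative by (1), so $\sigma_k\to\infty$. For $\gamma>0$ we have $\log G_k=\gamma k\log2+O(\log k)$. Hence \eqref{e:far} gives $\limsup_t\log|X_t|/\log t\ge1/\gamma$, and equality follows from \eqref{e:upper}. For $\gamma=0$ we have $G_k\le k^{1+2/p}$, and the upper limit is infinite.

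If $\gamma<0$, then $(G_k)$ is bounded. The times $\sigma_k$ increase, so their limit is almost surely finite by \eqref{e:hit}. Since $|X_{\sigma_k}|\to\infty$, the walk explodes.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS14} S. N. Armstrong and C. K. Smart, Regularity and stochastic homogenization of fully nonlinear equations without uniform ellipticity, {\it Ann. Probab.} {\bf 42} (2014), 2558--2594.

\bibitem{BD14} N. Berger and J.-D. Deuschel, A quenched invariance principle for non-elliptic random walk in i.i.d.\ balanced random environment, {\it Probab. Theory Related Fields} {\bf 158} (2014), 91--126.

\bibitem{Ca97} X. Cabr\'e, Nondivergent elliptic equations on manifolds with nonnegative curvature, {\it Comm. Pure Appl. Math.} {\bf 50} (1997), 623--665.

\bibitem{CCKW21} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, Quenched invariance principle for long range random walks in balanced random environments, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 57} (2021); arXiv:2007.03391.

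\bibitem{DFGW89} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments, {\it J. Statist. Phys.} {\bf 55} (1989), 787--855.

\bibitem{DGR18} J.-D. Deuschel, X. Guo and A. F. Ram\'irez, Quenched invariance principle for random walk in time-dependent balanced random environment, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 54} (2018); arXiv:1503.01964.

\bibitem{GZ12} X. Guo and O. Zeitouni, Quenched invariance principle for random walks in balanced random environment, {\it Probab. Theory Related Fields} {\bf 152} (2012), 207--230.

\bibitem{He82} I. S. Helland, Central limit theorems for martingales with discrete or continuous time, {\it Scand. J. Statist.} {\bf 9} (1982), 79--94.

\bibitem{HM26} J. Huang and Y. Ma, Quantitative homogenization and large-scale regularity for nondivergence-form equations under a critical ellipticity moment, arXiv:2609.38849.

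\bibitem{Ko85} S. M. Kozlov, The method of averaging and walks in inhomogeneous environments, {\it Russian Math. Surveys} {\bf 40} (1985), no.~2, 73--145.

\bibitem{KT90} H.-J. Kuo and N. S. Trudinger, Linear elliptic difference inequalities with random coefficients, {\it Math. Comp.} {\bf 55} (1990), 37--53.

\bibitem{La82} G. F. Lawler, Weak convergence of a random walk in a random environment, {\it Comm. Math. Phys.} {\bf 87} (1982), 81--87.

\bibitem{Ne67} J. Neveu, Existence of bounded invariant measures in ergodic theory, in: {\it Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~2, 1967, 461--472.

\bibitem{PV82} G. C. Papanicolaou and S. R. S. Varadhan, Diffusions with random coefficients, in: {\it Statistics and Probability: Essays in Honor of C. R. Rao}, North-Holland, 1982, 547--552.

\bibitem{Sa07} O. Savin, Small perturbation solutions for elliptic equations, {\it Comm. Partial Differential Equations} {\bf 32} (2007), 557--578.

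\bibitem{St70} W. F. Stout, The Hartman--Wintner law of the iterated logarithm for martingales, {\it Ann. Math. Statist.} {\bf 41} (1970), 2158--2160.

\bibitem{YH52} K. Yosida and E. Hewitt, Finitely additive measures, {\it Trans. Amer. Math. Soc.} {\bf 72} (1952), 46--66.
\end{thebibliography}
\end{document}
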